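\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\let\C\relax
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
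\newcommand{\Sp}{{\rm Spin}(7)}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\vd}{{\rm vd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The full moduli space of $\Sp$-dDT connections]
{The full moduli space of deformed Donaldson--Thomas connections
for $\Sp$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai and Yamamoto developed the deformation theory of $\Sp$-dDT
connections whose curvature $F$ satisfies $*F^4/24\neq1$ everywhere. We
remove this restriction and prove the following for the full moduli
space $\Mm$ over a compact manifold.
(1) The unobstructed part of $\Mm$ is a canonically oriented manifold.
(2) After a generic perturbation of the $\Sp$-structure, which can be
confined to any given open set, all of $\Mm$ is a smooth manifold for
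every line bundle. No assumption on the connections is needed.
(3) If the structure is torsion-free and its restricted holonomy is not
$G_2$ or $\Sp$, then $\Mm$ is empty or a single unobstructed torus. For
these two groups, $\Mm$ is such a torus if it contains one connection
whose curvature has operator norm at most $1/2$, as is always the case
at large radius.
(4) The number of $\Sp$-dDT connections is not invariant under
deformations of a metric with holonomy $\Sp$, even modulo $2$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Deformed Donaldson--Thomas connections in dimension eight go back to Lee
and Leung \cite{LL}, who looked for the mirrors of Cayley cycles. We
work with the equations in the form found by Kawai and Yamamoto
\cite{KYFM}. Throughout, $X$ is a compact connected $8$-manifold with a
$\Sp$-structure $\Phi$, and $(L,h)$ is a Hermitian line bundle over $X$.

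\begin{definition}
Let $\n$ be a Hermitian connection of $(L,h)$. We refer to the real
closed $2$-form $F=-\ii F_\n$ as its curvature. We say that $\n$ is a
\emph{$\Sp$-dDT connection} if
\begin{equation}\label{eq:dDT}
\pi^2_7\Big(F-\frac16*F^3\Big)=0\quad\mbox{and}\quad\pi^4_7(F^2)=0.
\end{equation}
Here $\pi^k_\ell$ projects $k$-forms to the irreducible summand of rank
$\ell$. The \emph{moduli space} $\Mm=\Mm_\Phi$ is the space of such
connections modulo unitary gauge transformations.
\end{definition}

\subsection*{Motivation}
The deformation theory of \eqref{eq:dDT} was developed in
\cite[Theorem 1.2]{KYSpin7} on the open subset $\Mm'\subset\Mm$ where
$*F^4/24-1$ has no zeros. That theorem says that $\Mm'$ is smooth and
canonically oriented if an obstruction space $H^2(\#_\n)$ vanishes. It
also gives smoothness near one given $[\n]\in\Mm'$ for generic nearby
$\Sp$-structures, under two further assumptions. The first is that
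solutions exist for \emph{all} nearby structures. The second is that
$F\ne0$ on a dense set, or that $\n$ is flat and $\Phi$ is torsion-free.

The extension to $\Mm$ is left open in \cite[Remark 4.5]{KYSpin7}, and
the missing part contains very simple solutions. For instance, a
connection on a Calabi--Yau $4$-fold whose curvature is the K\"ahler
form solves \eqref{eq:dDT} and has $*F^4/24\equiv1$. Fowdar \cite{Fowdar}
found noncompact examples with this property.

For torsion-free $\Phi$, Kawai and Yamamoto later determined $\Mm$ in
two situations. It is a torus if $L$ is flat \cite[Theorem 1.4]{KYvol}.
It is also a torus if $X$ is Calabi--Yau and $L$ is already known to
carry a deformed Hermitian Yang--Mills (dHYM) connection with phase $1$,
by \cite[Theorem 7.5]{KYvol} and \cite[Theorem 1.2]{KY}.

\subsection*{Main results and consequences}
Let $b^1$ be the first Betti number of $X$, let $\Hh^2_7$ be the space of
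harmonic forms in $\Om^2_7$, and set
\[
\vd=1-\hat A_2,\qquad \hat A_2=\frac1{5760}(7p_1^2-4p_2)[X].
\]
In Definition \ref{def:unob} we say what it means for an arbitrary
$\Sp$-dDT connection to be \emph{unobstructed}. On $\Mm'$ this is
equivalent to $H^2(\#_\n)=\{0\}$.

\begin{theorem}[Theorems \ref{thm:smooth}, \ref{thm:generic} and
Proposition \ref{prop:ori}]\label{Main1}
Let $\Phi$ be any $\Sp$-structure on $X$.
\begin{enumerate}
\item The unobstructed points form an open subset of $\Mm$, which is a
smooth manifold of dimension $\vd+\dim\Hh^2_7$. This number is $b^1$ if
$\Phi$ is torsion-free. The manifold is canonically oriented by an
orientation of the line $\det D\otimes\Lambda^{\rm top}\Hh^2_7$, where
$D=(\pi^2_7\circ d,d^*)$.
\item Let $U\subset X$ be any nonempty open set. For a generic
$\Sp$-structure $\Psi$ which equals $\Phi$ outside $U$, the following
holds for all $(L,h)$.
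\begin{enumerate}
\item If $\vd\ge b^1$, every point of $\Mm_\Psi$ is unobstructed, and
$\Mm_\Psi$ is empty or a smooth manifold of dimension $\vd$, oriented as
in {\rm(1)}.
\item If $\vd<b^1$, every $\Sp$-dDT connection for $\Psi$ is flat. Thus
$\Mm_\Psi$ is a torus of dimension $b^1$ if $c_1(L)$ is torsion, and is
empty otherwise.
\end{enumerate}
\end{enumerate}
\end{theorem}

So the condition on $*F^4$ can be dropped from all parts of
\cite[Theorem 1.2]{KYSpin7}. Generic smoothness holds globally, and it
needs neither of the two further assumptions. In fact, (2)(b) shows that
the first of them fails for every non-flat bundle when $\vd<b^1$, which
is the case on every Calabi--Yau $4$-fold.

For torsion-free structures, we can often determine $\Mm$ without any
perturbation. We say that \emph{$\Mm$ is an unobstructed torus} if it is
nonempty, all its points are unobstructed, and they all have the same
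curvature. In this case $\Mm\cong H^1(X,\R)/2\pi H^1(X,\Z)$. We write
$\|F\|$ for the pointwise operator norm of $F$ as a skew-symmetric
endomorphism.

\begin{theorem}[Theorems \ref{thm:reduced}, \ref{thm:small} and
\ref{thm:radius}]\label{Main2}
Suppose that $\Phi$ is torsion-free.
\begin{enumerate}
\item If the restricted holonomy group is neither $G_2$ nor $\Sp$, then
for every $(L,h)$ the space $\Mm$ is empty or an unobstructed torus.
\item For any holonomy group, a $\Sp$-dDT connection with $\|F\|<1$ is
unobstructed. If there is one with $\|F\|\le1/2$, then $\Mm$ is an
unobstructed torus.
\item Suppose that the restricted holonomy group is $G_2$ or $\Sp$, and
fix $(L,h)$. Then $\Mm_{t^4\Phi}$ is an unobstructed torus for all large
$t$. If $c_1(L)^4[X]<0$, it is empty for all small $t>0$.
\end{enumerate}
\end{theorem}

In (2) and (3) uniqueness holds among all solutions, however large their
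curvature. We do not know whether (1) remains true for restricted
holonomy $G_2$ or $\Sp$. For these groups we obtain only (2) and (3).

An enumerative invariant counting $\Sp$-dDT connections is proposed in
\cite{KYSpin7}, subject to handling the case $*F^4/24=1$ and finding a
compactification. Theorem \ref{Main1} settles the first point. The next
result shows that a count of smooth solutions alone cannot be invariant.

\begin{corollary}\label{Main3}
There is a compact manifold with holonomy $\Sp$ and a line bundle over
it such that $\Mm_{t^4\Phi}$ is one unobstructed point for large $t$ and
is empty for small $t$.
\end{corollary}

\subsection*{Ideas of the proofs}
Up to a positive factor, the form $e^F=\sum F^k/k!$ is an element of
${\rm Spin}(8)$ inside the Clifford algebra. This rotation is familiar
from supersymmetric D-branes; see Mari\~no, Minasian, Moore and
Strominger \cite[Sections 2 and 4]{MMMS}. We use it to show that the
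fourteen equations \eqref{eq:dDT} are equivalent to seven, obtained by
adding the two equations under an identification
$\Lambda^2_7\cong\Lambda^4_7$. The sum is elliptic modulo gauge at every
solution. Its linearization is expressed by the auxiliary
$\Sp$-structure of \cite{KYSpin7}, so the homotopy used there for the
index and the orientation applies.

For genericity we follow the scheme of Freed and Uhlenbeck \cite{FU},
which Mu\~noz and Shahbazi \cite{MS} applied to $\Sp$-instantons. The
inputs are unique continuation for \eqref{eq:dDT} and the nondegeneracy
of nonzero forms in $\Lambda^2_7$. Flat connections solve \eqref{eq:dDT}
for every structure. They need a separate argument, of the kind used by
Maier \cite{Maier} for Dirac operators.

Theorem \ref{Main2} starts from the fact, proved in \cite{KYvol}, that
solutions minimize the Dirac--Born--Infeld volume. The new step in (1) is
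that the integral of $e^F$ acts conformally on the parallel spinors, for
every cohomology class. On a finite cover, this forces each solution to
be dHYM for some parallel complex structure and some phase. The
uniqueness argument of Jacob and Yau \cite{JY} then applies. Part (2)
uses convexity, as Lee and Wang \cite{LW} did for minimal graphs.
Existence at large radius is the analogue of a theorem of Kawai
\cite{Kawai} for $G_2$-manifolds.

\subsection*{Organization of this paper}
Section \ref{sec:basic} recalls facts about spinors. Section
\ref{sec:prop} rewrites the equation and proves unique continuation.
Theorem \ref{Main1} is proved in Section \ref{sec:deform}, and Theorem
\ref{Main2} and Corollary \ref{Main3} in Section \ref{sec:tf}. Appendix
\ref{app:convex} contains a pointwise convexity lemma, and Appendix
\ref{app:notation} is an index of symbols.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
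\section{Basics on spinors and $\Sp$-geometry}\label{sec:basic}

References for the standard facts in this section are
\cite{Harvey,Joyce}.

\subsection{Spinors in dimension eight}
Let $W=\R^8$, with oriented orthonormal basis $e_0,\dots,e_7$. For a
$2$-form $\beta$, define $\beta^\sharp\in\End W$ by
$\la\beta^\sharp x,y\ra=\beta(x,y)$. Then
$\la\beta,\gamma\ra=-\frac12\tr(\beta^\sharp\gamma^\sharp)$, and
$(A^*\beta)^\sharp=A^T\beta^\sharp A$ for $A\in\End W$.

We identify $\Lambda^*W^*$ with the Clifford algebra, in which
$x\cdot x=-|x|^2$. We have
$\beta\cdot x-x\cdot\beta=2\beta^\sharp x$. Even forms act on the real
$8$-dimensional space $S^+$ of positive spinors, symmetrically in degrees
$0,4,8$ and skew-symmetrically in degrees $2,6$. The volume form acts as
$1$, and a $6$-form $\zeta$ acts as $-*\zeta$.

\subsection{$\Sp$-structures}
A unit spinor $\eta\in S^+$ defines a $\Sp$-structure $\Phi$ by
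\[
\la\xi\cdot\eta,\eta\ra=-\la\xi,\Phi\ra\qquad(\xi\in\Lambda^4W^*).
\]
Every $\Sp$-structure with the given metric and orientation arises in
this way, and $\Sp$ is the stabilizer of $\eta$. We have
$\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$ and
$\Lambda^4=\R\Phi\oplus\Lambda^4_7\oplus\Lambda^4_{27}\oplus\Lambda^4_{35}$,
and
\begin{equation}\label{eq:pi7}
4*\pi^2_7\beta=*\beta+\Phi\wedge\beta.
\end{equation}
The map $\xi\mapsto\xi\cdot\eta$ vanishes on
$\Lambda^2_{21}\cong\mathfrak{spin}(7)$, $\Lambda^4_{27}$ and
$\Lambda^4_{35}$. It sends each of $\Lambda^2_7$ and $\Lambda^4_7$
isomorphically onto $\eta^\perp$. Each $\chi\in\Lambda^2_7$ is a multiple
of a K\"ahler form, so
\begin{equation}\label{eq:nondeg}
(\chi^\sharp)^2=-\tfrac14|\chi|^2I.
\end{equation}

For $B\in\End W$, set $B\diamond\beta=\frac d{dt}(e^{tB})^*\beta|_{t=0}$.

\begin{lemma}\label{lem:onto}
If $\beta$ is a nonzero $2$-form, then
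$B\mapsto\pi^2_7(B\diamond\beta)$ maps $\End W$ onto $\Lambda^2_7$.
\end{lemma}

\begin{proof}
We have $\la\chi,B\diamond\beta\ra=-\tr(\chi^\sharp\beta^\sharp B)$. If
$\chi\in\Lambda^2_7$ is orthogonal to the image, then
$\chi^\sharp\beta^\sharp=0$, and \eqref{eq:nondeg} gives $\chi=0$.
\end{proof}

\subsection{Planes of spinors}\label{sec:planes}
Oriented planes $\Pi\subset S^+$ correspond to orthogonal complex
structures $J$ on $W$ which induce the given orientation. Write the
K\"ahler form of $J$ as $\om=e^{01}+e^{23}+e^{45}+e^{67}$ in a unitary
basis. Then each of the four summands acts on $\Pi\cong\C$ as $\ii$. An
element of ${\rm Spin}(8)$ restricts to a rotation of $\Pi$ if and only
if its image in ${\rm SO}(8)$ commutes with $J$. The $2$-forms which
annihilate $\Pi$ are the primitive $(1,1)$-forms. The $\Sp$-structures of
the unit spinors in $\Pi$ are the forms $\frac12\om^2+{\rm Re}\,\Om$,
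where $\Om$ runs over the normalized $(4,0)$-forms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some properties of the $\Sp$-dDT equation}\label{sec:prop}

\subsection{Reduction to seven equations}
For $F\in\Lambda^2W^*$, let $e^F=\sum_kF^k/k!$, formed with wedge powers,
and set
\[
A_F=I+F^\sharp,\qquad\nu(F)=\sqrt{\det A_F},\qquad R_F=e^F/\nu(F).
\]
In a suitable oriented orthonormal basis,
$F=\sum_{j=1}^4\lambda_je^{2j-2}\wedge e^{2j-1}$. Then
\begin{equation}\label{eq:diag}
e^F=\prod_j(1+\lambda_je_{2j-2}e_{2j-1}),\qquad
\nu(F)=\prod_j\sqrt{1+\lambda_j^2},\qquad\|F\|=\max_j|\lambda_j|.
\end{equation}

\begin{lemma}\label{lem:R}
The element $R_F$ lies in ${\rm Spin}(8)$, has inverse $R_{-F}$, and
covers $C_F=(I+F^\sharp)(I-F^\sharp)^{-1}$. For any $2$-form $\beta$,
\begin{equation}\label{eq:dR}
\frac d{dt}R_{F+t\beta}\Big|_{t=0}=\big((A_F^{-1})^*\beta\big)\cdot R_F.
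\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:diag}, $R_F$ is the Clifford exponential of
$\sum_j(\arctan\lambda_j)e_{2j-2}e_{2j-1}$. This gives the first
assertion. Write $\dot RR^{-1}=\gamma\in\Lambda^2W^*$, so that
$\dot CC^{-1}=2\gamma^\sharp$. From $C_F=2(I-F^\sharp)^{-1}-I$ we get
$\gamma^\sharp=(I-F^\sharp)^{-1}\beta^\sharp(I+F^\sharp)^{-1}$, which is
\eqref{eq:dR}.
\end{proof}

Define $a(F)\in\R$ and $E(F)\in\Lambda^2_7$ by
\[
e^F\cdot\eta=a(F)\eta+E(F)\cdot\eta.
\]
Both are $\Sp$-equivariant polynomials in $F$. By Section
\ref{sec:basic},
\begin{equation}\label{eq:a}
a(F)=1-\frac12\la F^2,\Phi\ra+\frac{*F^4}{24},\qquad E(F)=u(F)+w(F),
\end{equation}
where $u(F)=\pi^2_7(F-*F^3/6)$ and $w(F)\in\Lambda^2_7$ is determined by
$w(F)\cdot\eta=\frac12\pi^4_7(F^2)\cdot\eta$. Note that $u$ is odd in
$F$, while $a$ and $w$ are even.

\begin{proposition}\label{prop:E}
The map $E$ has the following properties.
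\begin{enumerate}
\item The equations \eqref{eq:dDT} hold if and only if $E(F)=0$. In this
case $R_F\eta=\pm\eta$ and $a(F)=\pm\nu(F)\ne0$.
\item If $E(F)=0$, the derivative of $E$ at $F$ is
$dE_F(\beta)=a(F)\,\pi^2_7\big((A_F^{-1})^*\beta\big)$.
\item On $\{a\ne0\}$ there is a smooth equivariant map
$F\mapsto P_F\in\End\Lambda^2_7$ with $u(F)=P_FE(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The equations \eqref{eq:dDT} say that $u=w=0$, so they imply
$E(F)=0$. Conversely, suppose that $E(F)=0$. Since $R_F$ is an isometry,
$R_F\eta=\pm\eta$. Hence $R_{-F}\eta=R_F^{-1}\eta=\pm\eta$, that is,
$E(-F)=0$. So both $u+w$ and $-u+w$ vanish.

(2) Differentiate $e^F\cdot\eta=\nu(F)R_F\eta$ using \eqref{eq:dR}, and
take the component orthogonal to $\eta$.

(3) Identify $\Lambda^2_7$ with $\eta^\perp$, and let $\pi$ be the
projection of $S^+$ to $\eta^\perp$. Applying $\pi$ to
$e^{-F}\cdot e^F\cdot\eta=\nu(F)^2\eta$ gives
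$a(F)(w-u)+\pi(e^{-F}\cdot E(F))=0$. So we can take
$P_F\chi=\frac12\big(\chi+a(F)^{-1}\pi(e^{-F}\cdot\chi)\big)$.
\end{proof}

By equivariance, $a$, $E$ and $P$ are defined on $X$. If we change the
structure by a bundle automorphism $A$ of $TX$, then
\begin{equation}\label{eq:natural}
E_{A^*\Phi}=A^*\circ E_\Phi\circ(A^{-1})^*.
\end{equation}

\subsection{Unique continuation}
We use two classical theorems on a connected Riemannian manifold. A
smooth form $\beta$ with $|d\beta|+|d^*\beta|\le C|\beta|$ is zero if it
vanishes on a nonempty open set \cite{AKS}. The same holds for a solution
of a linear second order elliptic system with smooth coefficients and
real scalar principal symbol \cite{Aronszajn}.

\begin{lemma}\label{lem:ucp}
For any $\Sp$-structure on $X$, a form of one of the following kinds is
either identically zero or nonzero on an open dense set:
\begin{enumerate}
\item a closed $2$-form $F$ with $E(F)=0$;
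\item a closed form in $\Om^2_{21}$;
\item a coclosed form in $\Om^2_7$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a closed $2$-form $\beta$, \eqref{eq:pi7} gives
$d*\beta=4d*\pi^2_7\beta-d\Phi\wedge\beta$. In case (2) the first term on
the right is zero. In case (1), $\pi^2_7F=\pi^2_7(*F^3)/6$ is cubic in the
smooth form $F$, so its first derivatives are bounded by $C|F|$. Thus
\cite{AKS} applies in both cases.

A form as in (3) is annihilated by $\pi^2_7dd^*:\Om^2_7\to\Om^2_7$. The
principal symbol of this operator at $\xi$ is symmetric. By
\eqref{eq:nondeg}, its quadratic form is
$|i(\xi^\sharp)\chi|^2=\frac14|\xi|^2|\chi|^2$. So the symbol is scalar,
and \cite{Aronszajn} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations of arbitrary $\Sp$-dDT connections}
\label{sec:deform}

\subsection{The infinitesimal deformation}
Let $\n$ be a $\Sp$-dDT connection with curvature $F$, and let $\Hh^1$ be
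the space of harmonic $1$-forms. By Hodge theory, a neighborhood of
$[\n]$ in $\Mm$ is homeomorphic to a neighborhood of $0$ in
\begin{equation}\label{eq:slice}
\Hh^1\times\{\,b\in d^*\Om^2\mid E(F+db)=0\,\}.
\end{equation}
By Proposition \ref{prop:E}, the linearized operator
$D_\n:\Om^1\to\Om^2_7$ is
\begin{equation}\label{eq:lin}
D_\n=a(F)\,\pi^2_7\circ(A_F^{-1})^*\circ d
=a(F)\,(A_F^{-1})^*\circ\pi^2_{7,\Phi_\n}\circ d,
\end{equation}
where $\Phi_\n=A_F^*\Phi$ is the $\Sp$-structure introduced in
\cite{KYSpin7}. Set
\[
N_\n=\ker D_\n\cap d^*\Om^2,\qquad K_\n=\ker D_\n^*\subset\Om^2_7.
\]
By \eqref{eq:lin}, a bundle isomorphism takes $K_\n$ to the space of
coclosed forms in $\Om^2_7$ for the structure $\Phi_\n$. So by Lemma
\ref{lem:ucp}, a nonzero element of $K_\n$ is nonzero on an open dense
set.

Consider the operators
\begin{equation}\label{eq:homotopy}
D_{F,s}=\big(\pi^2_7\circ(A_{sF}^{-1})^*\circ d,\ d^*\big):
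\Om^1\to\Om^2_7\oplus\Om^0\qquad(0\le s\le1).
\end{equation}
They are elliptic, because both bundles have rank $8$ and
$\Lambda^2_{21}$ contains no nonzero decomposable form. The operator
$D=D_{F,0}$ has index $-\hat A_2$ \cite[Proposition 5.14]{MS}. The kernel
of $D_{F,1}$ is $\Hh^1\oplus N_\n$, and that of its adjoint is
$a(F)K_\n\oplus\R$. Hence
\begin{equation}\label{eq:index}
\dim N_\n-\dim K_\n=\vd-b^1.
\end{equation}

Part of $K_\n$ never obstructs deformations. For a $2$-form $F'$ with
$a(F')$ nowhere zero, set
\[
\Sigma_{F'}=\begin{cases}{\rm id}&\mbox{if $\Phi$ is torsion-free},\\
P_{F'}^T&\mbox{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:constraint}
Let $F'=F+db$ with $a(F')$ nowhere zero. Then
$\la E(F'),\Sigma_{F'}\chi\ra_{L^2}=0$ for all $\chi\in\Hh^2_7$. In
particular, $\Sigma_F(\Hh^2_7)\subset K_\n$.
\end{lemma}

\begin{proof}
If $\Phi$ is not torsion-free, the inner product is
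$\int_X(F'\wedge*\chi-F'^3\wedge\chi/6)$ by Proposition \ref{prop:E} (3),
and $\chi$ and $*\chi$ are closed. If $\Phi$ is torsion-free, then $\chi$
is parallel \cite[Section 10.6]{Joyce}, so the integrand is a sum of
powers of $F'$ wedged with parallel forms. In both cases the integral is
independent of $b$, and it vanishes for $b=0$. Differentiating at $b=0$
gives the last statement.
\end{proof}

\begin{definition}\label{def:unob}
A $\Sp$-dDT connection $\n$ is \emph{unobstructed} if
$\Sigma_F:\Hh^2_7\to K_\n$ is an isomorphism.
\end{definition}

\begin{remark}
Suppose that $[\n]\in\Mm'$. Then $du_F=P_F\circ dE_F$ is pointwise
surjective by \cite[Theorem A.8 (1)]{KYSpin7}, so $\Sigma_F$ is
injective. By \cite[Lemma 4.6]{KYSpin7} and \eqref{eq:lin},
$\dim K_\n=\dim\Hh^2_7+\dim H^2(\#_\n)$. Thus $\n$ is unobstructed if and
only if $H^2(\#_\n)=\{0\}$.
\end{remark}

\subsection{The local structure of $\Mm$}\label{sec:local}
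We set up the Kuranishi model with the $\Sp$-structure as a parameter.
Fix $0<\alpha<1$. For a section $B$ of $\End TX$ of class $C^{1,\alpha}$
and a coexact $1$-form $b$ of class $C^{2,\alpha}$, set
\[
G(B,b)=E\big((e^{-B})^*(F+db)\big)\in C^{1,\alpha}(\Lambda^2_7).
\]
This is a smooth map of Banach spaces. By \eqref{eq:natural}, its zeros
are the solutions for the structure $(e^B)^*\Phi$. Its derivative in $b$
at the origin is $D_\n$, which maps $N_\n^\perp$ isomorphically onto
$K_\n^\perp$. So for small $B$ and small $x\in N_\n$, the implicit
function theorem gives a unique small $b(B,x)\in x+N_\n^\perp$ with
\[
\kappa(B,x):=G(B,b(B,x))\in K_\n.
\]
The maps $b$ and $\kappa$ are smooth. The small zeros of $G$ correspond
to the zeros of $\kappa$. At such a zero, $\partial_bG$ is surjective if
and only if $\partial_x\kappa$ is.

The system $G(B,b)=\kappa$, $d^*b=0$ is elliptic for small $(B,b)$. Hence
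$b(B,x)$ is smooth when $B$ is, and $b(0,x)$ is continuous in $x$ for the
$C^\infty$ topology.

\begin{theorem}\label{thm:smooth}
The unobstructed points form an open subset of $\Mm$. It is a smooth
manifold of dimension $\vd+\dim\Hh^2_7$, with tangent space
$\Hh^1\oplus N_\n$ at $[\n]$. If $\Phi$ is torsion-free, the dimension is
$b^1$.
\end{theorem}

\begin{proof}
Injectivity of $\Sigma_F|_{\Hh^2_7}$ is an open condition, and
$\dim K_\n$ is upper semicontinuous. This proves openness.

Let $\n$ be unobstructed and put $F_x=F+db(0,x)$. By Lemma
\ref{lem:constraint}, the element $\kappa(0,x)=E(F_x)$ of $K_\n$ is
orthogonal to $\Sigma_{F_x}(\Hh^2_7)$. This space projects onto $K_\n$
for $x=0$, hence for all small $x$. So $\kappa(0,x)=0$ for all small $x$,
and \eqref{eq:slice} is locally parametrized by $\Hh^1\oplus N_\n$. The
dimension is given by \eqref{eq:index}. If $\Phi$ is torsion-free, then by
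\cite[(10.25)]{Joyce}
\begin{equation}\label{eq:Ahat}
\vd+\dim\Hh^2_7=b^1.\qedhere
\end{equation}
\end{proof}

\subsection{Varying the $\Sp$-structure}
Fix a nonempty open set $U\subset X$. Let $\Ss_U$ be the space of smooth
$\Sp$-structures which induce the same orientation as $\Phi$ and equal
$\Phi$ outside $U$. It is a Baire space in the $C^\infty$ topology, and
``generic'' means ``in a residual subset of $\Ss_U$''.

For $\Psi\in\Ss_U$, let $\Tt_\Psi$ be the space of smooth sections of
$\mathfrak{spin}(7)^\perp\subset\End TX$ which vanish outside $U$. Near
$B=0$, the map $B\mapsto(e^B)^*\Psi$ is a chart from $\Tt_\Psi$ to
$\Ss_U$. We first treat non-flat connections.

\begin{proposition}\label{prop:nonflat}
For generic $\Psi\in\Ss_U$, every non-flat $\Sp$-dDT connection $\n$ for
$\Psi$, on any line bundle, has $K_\n=\{0\}$.
\end{proposition}

\begin{proof}
Let $\Zz\subset\Ss_U\times\Om^2$ be the set of pairs $(\Psi,F)$ such that
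$F\not\equiv0$ is closed, $[F/2\pi]$ is integral and $E_\Psi(F)=0$. Call
a pair \emph{bad} if the corresponding space $K_\n$ is nonzero. Since
$\Zz$ is second countable, it suffices to show that each point of $\Zz$
has a neighborhood whose bad pairs project to a nowhere dense subset of
$\Ss_U$.

Fix $(\Psi,F)\in\Zz$ and form $G$ and $\kappa$ with $\Psi$ in place of
$\Phi$. Nearby pairs have the same cohomology class, so they correspond
to zeros of $\kappa$. We claim that the derivative
\[
dG_{(0,0)}(B,b)=D_\n b-dE_F(B\diamond F)
\]
is surjective when $B$ ranges over $\Tt_\Psi$.

Suppose that $\chi\in K_\n$ is $L^2$-orthogonal to $dE_F(B\diamond F)$
for all $B\in\Tt_\Psi$. If $B$ takes values in $\mathfrak{spin}(7)$, then
$dE_F(B\diamond F)=B\diamond E(F)=0$. So the orthogonality holds for
every section $B$ of $\End TX$ supported in $U$. By Proposition
\ref{prop:E},
\[
dE_F(B\diamond F)
=a(F)\,\pi^2_7\big((A_FBA_F^{-1})\diamond(A_F^{-1})^*F\big).
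\]
Lemma \ref{lem:onto} now shows that $\chi$ vanishes on
$U\cap\{F\ne0\}$. This open set is nonempty by Lemma \ref{lem:ucp}. Hence
$\chi=0$ by unique continuation, and the claim follows.

Since $K_\n$ is finite dimensional, there is a finite dimensional
subspace $T\subset\Tt_\Psi$ such that $d\kappa_{(0,0)}$ maps
$T\oplus N_\n$ onto $K_\n$. Choose an open neighborhood $\Oo$ of $0$ in
$\Tt_\Psi$ and $r>0$ such that this remains true at all $(B,x)$ with
$B\in\Oo$ and $|x|<2r$. The set
\[
\{\,B\in\Oo\mid\mbox{$\kappa(B,x)=0$ and $\partial_x\kappa(B,x)$ is not
onto, for some $|x|\le r$}\,\}
\]
is closed in $\Oo$, because the ball $|x|\le r$ is compact. For each
$B\in\Oo$, the map $(\tau,x)\mapsto\kappa(B+\tau,x)$, defined for small
$\tau\in T$ and $|x|<2r$, is a submersion. By Sard's theorem, $B+\tau$
lies outside the above set for almost every small $\tau$. So the set is
nowhere dense, as required.
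\end{proof}

Write $N_0(\Psi)$ and $K_0(\Psi)$ for the spaces $N_\n$ and $K_\n$ of a
flat connection.

\begin{proposition}\label{prop:flat}
For $\Psi$ in an open dense subset of $\Ss_U$, at least one of
$N_0(\Psi)$ and $K_0(\Psi)$ is zero.
\end{proposition}

\begin{proof}
The function $\dim N_0$ is upper semicontinuous with values in the
nonnegative integers, so it is locally constant on an open dense set. Let
$\Psi$ lie in this set, and suppose that $0\ne b\in N_0(\Psi)$ and
$0\ne\chi\in K_0(\Psi)$. By Lemma \ref{lem:ucp}, there is a point of $U$
where both $db$ and $\chi$ are nonzero. By Lemma \ref{lem:onto}, there is
a section $B$ of $\End TX$ supported in $U$ with
$\la B\diamond db,\chi\ra_{L^2}\ne0$.

Consider the Fredholm operators $\pi^2_7\circ(e^{-tB})^*\circ d$ on
coexact forms. Their kernels are isomorphic to $N_0((e^{tB})^*\Psi)$, so
they have constant dimension for small $t$. Hence $b$ extends to a smooth
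family $b_t$ of kernel elements. Differentiating at $t=0$ gives
$\pi^2_7(d\dot b)=\pi^2_7(B\diamond db)$. The left side is orthogonal to
$\chi$ and the right side is not, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:generic}
For generic $\Psi\in\Ss_U$ and all $(L,h)$, the following holds. If
$\vd\ge b^1$, every point of $\Mm_\Psi$ is unobstructed, and $\Mm_\Psi$
is empty or a smooth manifold of dimension $\vd$. If $\vd<b^1$, every
point of $\Mm_\Psi$ is flat.
\end{theorem}

\begin{proof}
Take $\Psi$ as in Propositions \ref{prop:nonflat} and \ref{prop:flat}. If
$\vd<b^1$, then \eqref{eq:index} excludes $K_\n=\{0\}$, so there is no
non-flat solution. If $\vd\ge b^1$, then $\dim N_0\ge\dim K_0$ by
\eqref{eq:index}, and hence $K_0=\{0\}$. Since $\Hh^2_7\subset K_0$, we
have $\Hh^2_7=K_\n=\{0\}$ for every solution $\n$. Now apply Theorem
\ref{thm:smooth}.
\end{proof}

\subsection{The orientation of $\Mm$}

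\begin{proposition}\label{prop:ori}
An orientation of $\det D\otimes\Lambda^{\rm top}\Hh^2_7$ determines an
orientation of the unobstructed part $\Mm^\circ$ of $\Mm$.
\end{proposition}

\begin{proof}
The operators \eqref{eq:homotopy} depend only on $s$ and the gauge
equivalence class of $\n$. Their determinant lines
$\Lambda^{\rm top}\ker\otimes(\Lambda^{\rm top}{\rm Coker})^*$ form a
line bundle over $\Mm^\circ\times[0,1]$. At $s=0$ it is the constant line
$\det D$. At $s=1$ the kernels form the bundle $T\Mm^\circ$, and
$a(F)\Sigma_F$ identifies the cokernels continuously with the fixed space
$\Hh^2_7\oplus\R$. Transporting orientations along $[0,1]$ proves the
statement.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The moduli space for a torsion-free $\Sp$-structure}
\label{sec:tf}

In this section $\Phi$ is torsion-free. Then the metric is Ricci-flat and
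$\eta$ is a parallel spinor. By \eqref{eq:index} and \eqref{eq:Ahat},
$\dim K_\n=\dim\Hh^2_7+\dim N_\n$. Since $\Sigma_F={\rm id}$, a solution
$\n$ is unobstructed if and only if $N_\n=\{0\}$.

\subsection{The volume functional}
Set $V(F)=\int_X\nu(F)\,\vol$. The first assertion below is
\cite[Theorem 1.4 (2)]{KYvol}.

\begin{lemma}\label{lem:min}
The curvature $F$ of a $\Sp$-dDT connection $\n$ minimizes $V$ in its
cohomology class. If $D_\n b=0$, then $V(F+t\,db)-V(F)=O(t^4)$.
\end{lemma}

\begin{proof}
We have $R_F\eta=\epsilon\eta$ and $a(F)=\epsilon\nu(F)$ for a constant
sign $\epsilon$. By \eqref{eq:a} and $d\Phi=0$, the integral of $a(F')$
is the same for all $F'$ cohomologous to $F$. Hence
\[
V(F')-V(F)=\int_X\big(\nu(F')-\epsilon a(F')\big)\vol
=\frac12\int_X\nu(F')\,|R_{F'}\eta-\epsilon\eta|^2\,\vol.
\]
If $D_\n b=0$, then $R_{F+t\,db}\,\eta-\epsilon\eta=O(t^2)$ by
\eqref{eq:dR} and \eqref{eq:lin}.
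\end{proof}

\subsection{Reduced holonomy}
Suppose that the restricted holonomy group is neither $G_2$ nor $\Sp$. By
the Cheeger--Gromoll splitting theorem and the classification of holonomy
groups \cite[Chapters 3 and 10]{Joyce}, a finite Riemannian cover of $X$
is one of the following.
\begin{itemize}
\item[(a)] A manifold with holonomy ${\rm SU}(4)$, or the product of a
flat $T^2$ and a manifold with holonomy ${\rm SU}(3)$.
\item[(b)] A flat $T^8$, or a product $T^4\times K3$ or $K3\times K3$.
\item[(c)] A simply connected manifold with holonomy ${\rm Sp}(2)$.
\end{itemize}
Assume for the moment that $X$ itself is on this list. Let $\Pp$ be the
space of parallel positive spinors, with the pointwise inner product. Its
dimension is $2$ in case (a), $8$ or $4$ in case (b), and $3$ in case
(c). For a closed $2$-form $F$, define $Z\in\End\Pp$ by
\[
\la Z\psi,\psi'\ra=\int_X\la e^F\cdot\psi,\psi'\ra\,\vol.
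\]
The integrand is the inner product of $e^F$ with a parallel form, so $Z$
depends only on $[F]$.

\begin{proposition}\label{prop:conformal}
For every class $[F]$ we have $Z=rQ$, where $r\ge0$ and $Q$ is an
orthogonal map which restricts to a rotation of some plane
$\Pi\subset\Pp$.
\end{proposition}

\begin{proof}
In dimension at least $3$, every orthogonal map restricts to a rotation
of some plane. So in cases (b) and (c) it is enough to show that $Z$ is
a multiple of an orthogonal map.

(a) The plane $\Pp$ defines a K\"ahler structure. Holomorphic $2$-forms
are parallel by Bochner's argument, and neither holonomy group fixes a
nonzero $(2,0)$-form. So we may take $F$ of type $(1,1)$. By
\eqref{eq:diag} and Subsection \ref{sec:planes}, $Z$ is multiplication by
the complex number $\int_X\prod_j(1+\ii\lambda_j)\,\vol$.

(b) Let a bar denote the $L^2$ projection to parallel forms. Then $Z$ is
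Clifford multiplication by $\Vol(X)\,\overline{e^F}$. Since $b^1(K3)=0$,
we may take $F=\sum_iF_i$ with $F_i$ pulled back from the $i$-th factor,
and constant if this factor is a torus. Then $\overline{e^F}$ is the
Clifford product of the forms $\overline{e^{F_i}}$, each of which
preserves $\Pp$. So we can treat them one at a time.

For a torus, $\overline{e^{F_i}}=\nu(F_i)R_{F_i}$, and $R_{F_i}$ is
orthogonal. For a $K3$ factor, in an adapted frame,
\[
\overline{e^{F_i}}=1+\sigma+c\,e^{0123},\qquad\sigma=s(e^{01}+e^{23}),
\]
where $\sigma$ is parallel and $c,s\in\R$. The form $e^{01}-e^{23}$ lies
in the holonomy algebra, so it annihilates $\Pp$. It follows that
$e^{0123}=-1$ and $\sigma\cdot\sigma=-4s^2$ on $\Pp$. Since $\sigma$ is
skew-symmetric, $1-c+\sigma$ is a multiple of an orthogonal map.

(c) Let $\om_1,\om_2,\om_3$ be a hyperk\"ahler triple, with complex
structures $J_i$ and planes $\Pi_i\subset\Pp$. For $J_1$, the space
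$H^{2,0}$ is spanned by $\om_2+\ii\om_3$. Take $F$ harmonic and rotate
the triple so that $F$ is $L^2$-orthogonal to $\om_2$ and $\om_3$. Then
$F$ has type $(1,1)$ for $J_1$.

We use the Beauville--Bogomolov form $q$ on $H^2(X)$ and Fujiki's
relation \cite[Section 1]{Huy}. With the normalization $q(\om_i)=1$, the
relation and its polarization read
\begin{gather*}
\int_X\beta^4=24\,\Vol(X)\,q(\beta)^2,\\
\int_X\beta^2\wedge\gamma^2
=8\,\Vol(X)\big(q(\beta)q(\gamma)+2q(\beta,\gamma)^2\big).
\end{gather*}
Classes of type $(1,1)$ are $q$-orthogonal to $\om_2$ and $\om_3$. Put
$p=q(F)$ and $c=q(F,\om_1)$. As in (a), $Z$ acts on $\Pi_1\cong\C$ by the
number
\[
z=\frac1{24}\int_X(\om_1+\ii F)^4=\Vol(X)\,(1-p+2\ii c)^2.
\]
The transpose of $Z$ is the map associated with $-F$, so it also
preserves $\Pi_1$. Hence $Z$ preserves the line $\Pi_1^\perp\subset\Pp$.

Let $\psi\in\Pi_2$ be a unit spinor with $\Sp$-structure
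\[
\Psi=\tfrac12\om_2^2+{\rm Re}\,\tfrac12(\om_3+\ii\om_1)^2
=\tfrac12(\om_2^2+\om_3^2-\om_1^2).
\]
This form is invariant under $e^{tJ_1}$, so $\om_1\cdot\psi=0$. Since
$\om_1$ acts skew-symmetrically and is invertible on $\Pi_1$, the spinor
$\psi$ spans $\Pi_1^\perp$. We have
$\int_XF^2\wedge\Psi=4\Vol(X)(p-2c^2)$. So \eqref{eq:a}, applied to
$\psi$, gives
\[
\la Z\psi,\psi\ra=\Vol(X)\,(1-2p+4c^2+p^2)=|z|.
\]
Thus $Z$ is $|z|$ times an orthogonal map.
\end{proof}

\begin{theorem}\label{thm:reduced}
If the restricted holonomy group is neither $G_2$ nor $\Sp$, then $\Mm$
is empty or an unobstructed torus.
\end{theorem}

\begin{proof}
We must show that any two solutions on $L$ have the same curvature, and
that $D_\n b=0$ implies $db=0$. Both statements can be checked on a
finite cover, so we may assume that $X$ is on the list above.

Let $F$ be the curvature of a solution $\n$, and take $r$, $Q$ and $\Pi$
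from Proposition \ref{prop:conformal}. They depend only on $[F]$. For
every $F'$ in this class and every unit $\psi\in\Pp$,
\begin{equation}\label{eq:all}
\frac12\int_X\nu(F')\,|R_{F'}\psi-Q\psi|^2\,\vol
=V(F')-\la Z\psi,Q\psi\ra=V(F')-r.
\end{equation}
On the other hand, $V(F)=|\la Z\eta,\eta\ra|\le r$. Therefore $V(F)=r$,
and $R_F\psi=Q\psi$ for all $\psi\in\Pp$.

Let $J$ be the K\"ahler structure defined by $\Pi$. Since $R_F$ rotates
$\Pi$, the map $C_F$ commutes with $J$, and hence so does $F^\sharp$.
Thus $F$ has type $(1,1)$. If $\lambda_j$ are its eigenvalues with
respect to the K\"ahler form, then $R_F$ rotates $\Pi$ by the angle
$\Theta(F)=\sum_j\arctan\lambda_j$. Since $Q$ is constant, so is
$\Theta(F)$. This is the dHYM equation.

Let $F'$ be the curvature of another solution. It also has type $(1,1)$
and constant angle, so $F'=F+\ii\partial\bar\partial f$ for a real
function $f$. The derivative of $\Theta$ at a $(1,1)$-form $F''$ is the
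trace with respect to the Hermitian metric $A_{F''}^*g$. Integrating
along the segment from $F$ to $F'$, we can write the constant
$\Theta(F')-\Theta(F)$ as $\mathcal Lf$, where $\mathcal L$ is a second
order elliptic operator without zeroth order term. By the strong maximum
principle $f$ is constant, so $F'=F$.

Finally, suppose that $D_\n b=0$. By Lemma \ref{lem:min}, the right side
of \eqref{eq:all} is $O(t^4)$ for $F'=F+t\,db$. By \eqref{eq:dR}, the
form $(A_F^{-1})^*db$ therefore annihilates $R_F\Pi=\Pi$, so it is a
primitive $(1,1)$-form. As $A_F$ commutes with $J$, the form $db$ has
type $(1,1)$ and is traceless for $A_F^*g$. Writing
$db=\ii\partial\bar\partial f$ and using the maximum principle again, we
obtain $db=0$.
\end{proof}

\subsection{Solutions with small curvature}
We now allow any holonomy group.

\begin{theorem}\label{thm:small}
Let $\n$ be a $\Sp$-dDT connection with curvature $F$. If $\|F\|<1$ on
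$X$, then $\n$ is unobstructed. If $\|F\|\le1/2$ on $X$, then $\Mm$ is an
unobstructed torus.
\end{theorem}

\begin{proof}
If $D_\n b=0$, then $\int_X{\rm Hess}\,\nu_F(db,db)\,\vol=0$ by Lemma
\ref{lem:min}. When $\|F\|<1$, Lemma \ref{lem:convex} (1) gives $db=0$.

Let $F'$ be the curvature of any other solution on $L$. Both $F$ and $F'$
minimize $V$. So $V(F')=V(F)$, and the first variation of $V$ at $F$ in
the direction $F'-F$ is zero. Hence
\[
\int_X\big(\nu(F')-\nu(F)-\la\grad\nu(F),F'-F\ra\big)\vol=0.
\]
When $\|F\|\le1/2$, the integrand is positive wherever $F'\ne F$, by
Lemma \ref{lem:convex} (2). So $F'=F$.
\end{proof}

\subsection{Large and small radius}
If the restricted holonomy group is $G_2$ or $\Sp$, it acts irreducibly
on $\Lambda^2_7$, and so $\Hh^2_7=\{0\}$. This is all we need.

\begin{theorem}\label{thm:radius}
Suppose that $\Hh^2_7=\{0\}$. Then $\Mm_{t^4\Phi}$ is an unobstructed
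torus for all large $t$. If $c_1(L)^4[X]<0$, it is empty for all small
$t>0$.
\end{theorem}

\begin{proof}
Let $H$ be the harmonic form in the curvature class of $L$. By Theorem
\ref{thm:small}, the trivial connection is unobstructed. So
$\pi^2_7\circ d$ is an isomorphism from coexact $C^{2,\alpha}$ forms to
$C^{1,\alpha}(\Lambda^2_7)$. For small $s$, the implicit function theorem
gives coexact forms $b_s$ with $E(sH+db_s)=0$, and $b_s\to0$ in
$C^{2,\alpha}$ as $s\to0$. They are smooth by ellipticity.

Put $s=t^{-2}$. By \eqref{eq:natural} with $A=tI$, the form $H+db_s/s$ is
the curvature of a solution for $t^4\Phi$. Its operator norm for the
metric $t^2g$ is $\|sH+db_s\|$, which tends to $0$ uniformly. So Theorem
\ref{thm:small} gives the first assertion.

Next let $F$ be the curvature of any solution for $\Phi$, and put
$p=*F^4/24=\lambda_1\lambda_2\lambda_3\lambda_4$. By \eqref{eq:diag},
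\[
\nu(F)\ge(1+|\lambda_1\lambda_2|)(1+|\lambda_3\lambda_4|)\ge1+|p|.
\]
Since $\Hh^2_7=\{0\}$, we have $H\in\Om^2_{21}$, and so
$\int_XF^2\wedge\Phi=-\|H\|_{L^2}^2\le0$. If $a(F)=-\nu(F)$, then
\eqref{eq:a} gives $\frac12\la F^2,\Phi\ra=1+p+\nu(F)>0$ everywhere,
which is impossible. Hence $a(F)=\nu(F)$, and
$\frac12\la F^2,\Phi\ra=1+p-\nu(F)\le2p$. Integrating, we get
$\int_XH^2\wedge\Phi\le\frac16\int_XH^4$. In the same way, a solution for
$t^4\Phi$ can exist only if
\[
t^4\int_XH^2\wedge\Phi\le\frac16\int_XH^4=\frac{(2\pi)^4}6\,c_1(L)^4[X].
\]
If the right side is negative, this fails for small $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Main3}]
We use the manifold $X$ with holonomy $\Sp$ and $b^2=1$ constructed by
Joyce in \cite[Section 7]{Joyce2}. It comes from the Fermat hypersurface
of degree $12$ in $\C P^5_{1,1,1,1,4,4}$, which has three singular points
of type $\C^4/\Z_4$. An antiholomorphic involution exchanges two of them
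and has the third as its only fixed point. One blows up the first two
points, divides by the involution, and resolves the remaining singular
point.

Thus $X$ contains a copy of $\C P^3$ with a neighborhood diffeomorphic to
the total space of $\Oo(-4)$, oriented as a complex manifold. Let
$c_1(L)$ be its Poincar\'e dual. Then $c_1(L)^4[X]=(-4)^3<0$. Since
$b^1=0$, Theorem \ref{thm:radius} gives the result.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Convexity of the volume density}\label{app:convex}

The function $\nu$ is not convex on all of $\Lambda^2W^*$. Nevertheless,
its tangent planes at small forms lie below its whole graph.

\begin{lemma}\label{lem:convex}
The function $\nu:\Lambda^2W^*\to\R$ has the following properties.
\begin{enumerate}
\item Its Hessian is positive definite on the convex set $\{\|F\|<1\}$.
\item If $\|F_0\|\le1/2$, then
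$\nu(F)>\nu(F_0)+\la\grad\nu(F_0),F-F_0\ra$ for all $F\ne F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the symbol $\sharp$. The matrix $M=(I-F^2)^{-1}$ is positive
definite and commutes with $F$, and $A_F^{-1}=M(I-F)$. Differentiating
$\nu=(\det A_F)^{1/2}$ gives $\grad\nu(F)=\nu MF$ and
\[
{\rm Hess}\,\nu_F(\beta,\beta)
=\frac\nu4\big(\tr A_F^{-1}\beta\big)^2
-\frac\nu2\tr\big(A_F^{-1}\beta A_F^{-1}\beta\big).
\]

(1) Put $\gamma=M^{1/2}\beta M^{1/2}$, which is skew-symmetric. Since
$\tr(F\gamma^2)=0$,
\[
-\tr\big(A_F^{-1}\beta A_F^{-1}\beta\big)
=-\tr\gamma^2-\tr(F\gamma F\gamma)\ge(1-\|F\|^2)\tr(\gamma^T\gamma).
\]

(2) In the basis of \eqref{eq:diag}, the coefficients of $\grad\nu(F)$
are $\nu\lambda_j/(1+\lambda_j^2)$. Hence
\begin{equation}\label{eq:grad}
\frac{\|F\|}{\sqrt{1+\|F\|^2}}\le\|\grad\nu(F)\|\le\|F\|(1+\|F\|^2).
\end{equation}
Put $\xi=\grad\nu(F_0)$ and $f(F)=\nu(F)-\la\xi,F\ra$. By
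\eqref{eq:grad}, $\|\xi\|\le5/8<1/\sqrt2$, and every critical point of
$f$ satisfies $\|F\|<1$. By (1), $F_0$ is the only critical point.

Let $x_1\ge x_2$ be the two largest of the numbers $|\lambda_j|$ for $F$.
Then $\nu(F)\ge x_1\max(1,x_2)$ and $\la\xi,F\ra\le\frac58(x_1+3x_2)$. If
$x_2\ge3$, this gives $f(F)\ge x_1/2$. If $x_2\le3$, it gives
$f(F)\ge\frac38x_1-6$. So $f$ tends to $+\infty$ at infinity, and $F_0$
is its unique minimum point.
\end{proof}

\section{Notation}\label{app:notation}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Symbol & Meaning\\ \hline\hline
$F$, $\|F\|$ & The real curvature form and its pointwise operator norm\\
$A_F$, $\nu(F)$, $R_F$ & $I+F^\sharp$, \ $\sqrt{\det A_F}$, \ $e^F/\nu(F)$\\
$a(F)$, $E(F)$ & The components of $e^F\cdot\eta$ in $\R\eta$ and
$\eta^\perp\cong\Lambda^2_7$\\
$D_\n$ & The linearization of $E$ at a solution $\n$\\
$N_\n$, $K_\n$ & The coexact kernel and the cokernel of $D_\n$\\
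$\vd$ & $1-\hat A_2$\\
$V(F)$ & $\int_X\nu(F)\,\vol$\\
$\Pp$ & The space of parallel positive spinors\\
\hline
\end{tabular}
\end{center}

\end{document}
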